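\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\indep}{\perp\!\!\!\perp}

\title{The Price of a Causal Interpretation\\ with Machine-Learned Instruments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent When treatment effects are heterogeneous, an error in a machine-learned first stage can reverse the sign of the instrumental variables estimand. We determine how much precision is available to procedures that must cover a convex average of effects under the LATE assumptions alone. In the normal model with a binary instrument and many covariate strata, the efficiency bound is $\sum_k\lambda_k(1-e^{-\lambda_k})$, where $\lambda_k$ is the concentration parameter of stratum $k$. Under constant effects it would be $\sum_k\lambda_k$. An explicit correction gives any learned instrument non-negative expected weights, and it attains the bound when the learner is accurate. In the nonparametric model we prove finite-sample bounds of the same order, which match up to constants at every first stage bounded away from zero and one, and which extend to judge designs. The lower bound applies even to an analyst who guesses the first stage exactly. Knowing the direction of each instrument changes the answer. With $d$ independent binary instruments and vector monotonicity, a convex average is estimable once $N\gg d/\log^2d$, while the learner-invariant target requires $N\ge e^{c\sqrt d}/d$.
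\end{abstract}

\section{Introduction}\label{sec:intro}

Judge designs, and instruments interacted with rich covariates, produce more first-stage parameters than the data can estimate one at a time. A common response is to predict the treatment with a machine learner and use the prediction as a single instrument \citep{bcch,ccl,af}. Under constant effects this carries little risk. If the learner is trained on separate data, an Anderson--Rubin test that uses its prediction is valid however poor the fit, and it reaches the precision of the optimal instrument of \citet{chamberlain} when the fit is good. We ask how much of this survives when effects are heterogeneous and the estimand must be a convex average of them.

Two literatures bear on the question. The first studies population estimands. \citet{ia} and \citet{ai} obtain non-negative weights from a correctly specified first stage, and \citet{blandhol}, \citet{slo} and \citet{mtw} show how misspecification or multiple instruments can destroy them. The second develops inference for two-stage least squares and jackknife estimands under heterogeneity, with many or weak instruments \citep{kolesar,ek,boot,yap,vestre}. \citet{yu} brings machine learning into this discussion. That paper shows that a learned signal estimates a weighted average of effects, which is convex if the signal respects known directions of monotonicity and the instruments are positively associated. It recommends a learner-invariant target, which is estimable at the parametric rate if the first stage is learned faster than $N^{-1/4}$; see also \citet{sithole}. These results leave open what is possible when neither the directions nor the accuracy of the learner can be assumed, and whether the learner-invariant target is the right one when the directions are known.

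Our first contribution is a pair of finite-sample bounds. We construct a confidence interval that covers a convex average of local average treatment effects (LATEs) for every learner and every instrument strength. The learner decides which comparisons between instrument values receive weight, and the direction of each comparison is estimated from the cells being compared. We then prove a lower bound that applies to all procedures, separately at each first stage. For a binary instrument with covariates, the two bounds show that the best attainable length is of order
\[
\Big(\sum_k\lambda_k\min\{1,\lambda_k\}\Big)^{-1/2},
\]
where $\lambda_k$ is the concentration parameter of stratum $k$. A similar formula holds for judge designs. Thus a learner can usefully pool strata to find where the instrument is strong. It cannot pool them to certify which way the instrument pushes.

Our second contribution is the exact constant. Let $T_k\sim\mathcal N(f_k,1)$ be the first-stage statistic of stratum $k$, so that $\lambda_k=f_k^2$, and let $\hat f_k$ be a prediction of $f_k$ from other strata. We replace the learned instrument $\hat f_k$ by
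\begin{equation}\label{eq:h}
h_k=\hat f_k\Big(1-e^{-\hat f_kT_k-\hat f_k^2/2}\Big).
\end{equation}
The expected weight of stratum $k$ becomes $\hat f_kf_k(1-e^{-\hat f_kf_k})$, which is non-negative even if the prediction has the wrong sign. With an accurate learner, the resulting test has information
\begin{equation}\label{eq:bound}
\cC(f)=\sum_k f_k^2\big(1-e^{-f_k^2}\big).
\end{equation}
We prove that no causally valid test does better in the local minimax sense. Equations~\eqref{eq:h} and~\eqref{eq:bound} are therefore the counterparts, for convex averages, of the classical optimal instrument and its efficiency bound.

Our third contribution concerns known directions, under the vector monotonicity and positive association assumed by \citet{yu}. With $d$ independent binary instruments and a strong but otherwise unrestricted first stage, the minimax error for a convex average is of order $\sqrt d/(\sqrt N\log d)$ at polynomial sample sizes. In the same model, no estimator can tell whether the learner-invariant target is near zero or near one unless $\log N$ is at least of order $\sqrt d$.

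The closest lower bound is that of \citet{ms22}. They show that with $K$ instruments, constant effects and a completely unknown first stage, consistency requires the concentration parameter to grow faster than $\sqrt K$. That is a worst-case statement, and a learner can escape it at a simple first stage \citep{ms24}. Under heterogeneity, our bound holds at simple first stages as well. \citet{zhu} shows that the sign of a LATE can be unlearnable when monotonicity fails slightly, whereas monotonicity holds exactly in all our constructions. \citet{aa} and \citet{cs} exploit a known first-stage sign. The failure of uniformly valid intervals to adapt is familiar from \citet{low}, and the role of repeated covariate values from \citet{leebarber}. We credit specific techniques where they are used.

Section~\ref{sec:setup} sets out the model. Sections~\ref{sec:upper} and~\ref{sec:lower} give the finite-sample bounds, and Section~\ref{sec:eff} derives the efficiency bound. Section~\ref{sec:vm} treats known directions, and Section~\ref{sec:concl} concludes. Proofs are in the Appendix.

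\section{Identification and Interpretation}\label{sec:setup}

\subsection{The model}

We observe $N$ independent copies of $(Y,X,Z,W)$, where the instrument $Z$ and the covariates $W$ take values in standard Borel spaces. The treatment is $X=X(Z)\in\{0,1\}$. The potential treatment $X(z)$ is a measurable function of $z$, $W$ and an unobserved response type $V$. The outcome is $Y=Y(0)+X\Delta$, and both potential outcomes lie in $[0,1]$. Write
\[
g(z,w)=\E[X\mid Z=z,W=w],\quad q(z,w)=\E[Y\mid Z=z,W=w],\quad \tau=\E[\Delta\mid V,W].
\]
A value of $W$ is a \emph{stratum}. An atom $j=(z,w)$ of the law of $(Z,W)$ is a \emph{cell}, with probability $p_j$ and regression values $g_j,q_j$.

\subsection{Assumptions and discussion}

\begin{assumption}[Exogeneity and Known Design]\label{ass:exog}
$Z\indep(Y(0),\Delta,V)\mid W$, and the law $\nu$ of $(Z,W)$ is known.
\end{assumption}

\begin{assumption}[Monotonicity with Unknown Direction]\label{ass:mono}
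There is a known collection of \emph{comparable} pairs $\{(z,w),(z',w)\}$. For each of them, given $W=w$, either $X(z)\ge X(z')$ almost surely or $X(z)\le X(z')$ almost surely.
\end{assumption}

If all pairs in a stratum are comparable, Assumption~\ref{ass:mono} is the monotonicity of \citet{ia}, with an ordering that may vary across strata as in \citet{kolesar} and \citet{slo}. If pairs differing in one coordinate of $Z$ are comparable, it is the partial monotonicity of \citet{mtw}. Knowledge of $\nu$ separates the first-stage problem from that of estimating the assignment mechanism, and it makes the lower bounds stronger. Let $\mathcal P$ be the set of laws satisfying both assumptions.

A \emph{convex average} is a number $\E[\omega\tau]$ with $\omega=\omega(V,W)\ge0$ and $\E[\omega]=1$. All convex averages lie in $\mathcal I(P)$, the smallest closed interval that contains $\tau$ almost surely.

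\begin{definition}[Causal Coverage]\label{def:cov}
An interval $\mathrm{CI}$ has causal coverage $1-\alpha$ if $P(\mathrm{CI}\cap\mathcal I(P)\ne\emptyset)\ge1-\alpha$ for every $P\in\mathcal P$.
\end{definition}

This is a sampling version of the weakly causal estimands of \citet{blandhol}. It is a minimal requirement, since the covered average may depend on the data. It implies that a positive effect is declared with probability at most $\alpha$ when no individual effect is positive.

\subsection{The pairwise representation}

For a signal $h(Z,W)$ with $\E[h\mid W]=0$ and $\E[hX]\neq0$, exogeneity gives
\begin{equation}\label{eq:swate}
\beta(h):=\frac{\E[hY]}{\E[hX]}=\E[\omega\tau],\qquad \omega=\frac{\E[hX\mid V,W]}{\E[hX]}.
\end{equation}
This is the signal-weighted average of \citet{yu}. Its weights can be negative if $h$ misorders instrument values. The learner-invariant target is $\beta_0=\beta(g-\E[g\mid W])$.

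We work with averages whose weights cannot be negative. A \emph{weight system} is a symmetric, finitely supported array $a_{jk}\ge0$ that vanishes unless $j\neq k$ are comparable cells, and whose row sums satisfy $d_j:=\sum_ka_{jk}\le p_j$. Put
\[
\cE(u,v)=\tfrac12\sum_{j,k}a_{jk}(u_j-u_k)(v_j-v_k),\qquad \beta_a=\frac{\cE(g,q)}{\cE(g,g)}.
\]
If $\cE(g,g)=0$, let $\beta_a=\E[\tau]$.

\begin{lemma}[Pairwise Representation]\label{lem:pair}
For every $P\in\mathcal P$ and every weight system, $\beta_a$ is a convex average and $\cE(g,q)=\beta_a\cE(g,g)$. For comparable cells and $|b|\le1$,
\[
|(q_j-bg_j)-(q_k-bg_k)|\le2|g_j-g_k|.
\]
\end{lemma}

The lemma is the argument of \citet{ia} applied pair by pair. With finitely many cells and all pairs in a stratum comparable, the choice $a_{jk}=p_jp_k/\P(W=w)$ gives $\beta_a=\beta_0$. Other choices remain convex under partial monotonicity, whatever the dependence among the instruments.

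\section{Learned Weights: Inference for Any Learner}\label{sec:upper}

Let a learner produce a weight system from a training sample, and let $n\ge2$ further observations be used for estimation. Define $L_{jj}=d_j$ and $L_{jk}=-a_{jk}$ for $j\ne k$, and let $J_i=(Z_i,W_i)$. For a variable $A$, set
\[
U_A=\frac1{n-1}\sum_{i\ne i'}\frac{L_{J_iJ_{i'}}}{p_{J_i}p_{J_{i'}}}\,X_iA_{i'},
\]
where a term is zero if either observation falls outside the cells that receive weight. The ratio $U_Y/U_X$ is a weighted jackknife estimator in the tradition of \citet{aik}. Its precision is governed by
\[
D=n\,\cE(g,g),\qquad R=\sum_j(d_j/p_j)^2,\qquad s(a)=\frac{D^2}{D+R},
\]
with $s(a)=0$ if $D=0$. Here $D$ is a weighted concentration parameter and $R$ is an effective number of instruments. With $u=64/\alpha$, define
\[
\mathrm{CI}_a=\Big\{b\in[-1,1]:\ |U_Y-bU_X|\le u+\sqrt{u\,(U_X+R)_+}\Big\}.
\]

\begin{theorem}[Coverage and Length]\label{thm:upper}
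For every $P\in\mathcal P$ and every learner, with probability at least $1-\alpha$ conditional on the training sample, $\mathrm{CI}_a$ contains the convex average $\beta_a$ and has length at most $64/\sqrt{\alpha\,s(a)}$.
\end{theorem}

The theorem has no condition on the learner, the number of instruments or their strength. Its constants come from Chebyshev's inequality and are conservative. We use it to identify the attainable rate.

\section{The Lower Bound: What No Learner Can Do}\label{sec:lower}

\subsection{A bound at every first stage}

Fix any first stage $g$ with values in $[1/4,3/4]$. Let $P_{g,\epsilon}$ be the following law. The type $V$ is uniform on $[0,1]$ and independent of $(Z,W)$, and $X(z)=\mathbf 1\{V\le g(z,W)\}$. The potential outcomes are independent of $(V,Z,W)$ and are Bernoulli with means $1/2$ and $1/2+\epsilon$. There is no selection on gains, and $\tau=\epsilon$ for everyone.

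Let $\underline g(w)\le g(z,w)\le\overline g(w)$ be measurable bounds with values in $[1/4,3/4]$, and put $A=\overline g-\underline g$. For a finitely supported instrument we use the minimum and maximum. With $p(z,w)=\nu(\{(z,w)\})$, define
\begin{equation}\label{eq:cbar}
\overline\cC=\inf_{c}\;N\,\E\Big[\big(g(Z,W)-c(W)\big)^2\min\big\{1,\;N\,p(Z,W)\,A(W)^2\big\}\Big],
\end{equation}
where the infimum is over measurable $c$ with $\underline g\le c\le\overline g$. Without the last factor, this would be the usual concentration parameter, up to scale.

\begin{theorem}[Lower Bound]\label{thm:lower}
There is a universal constant $C$ such that, for every design $\nu$, every $N$, every such $g$, every $0<\epsilon\le1/200$ and every test $\phi$,
\[
\sup_{P\in\mathcal P:\ \Delta\le0\text{ a.s.}}\E_P[\phi]\;\ge\;\E_{P_{g,\epsilon}}[\phi]-C\epsilon\sqrt{\overline\cC}.
\]
The laws used on the left are threshold-crossing models within each stratum.
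\end{theorem}

The test may be designed for the particular $g$ and $\epsilon$. Smoothness or sparsity of $g$ is therefore of no help. Whenever $\epsilon^2\overline\cC\to0$, a procedure that reliably finds a positive effect at $P_{g,\epsilon}$ also finds one, with probability tending to one, at some laws under which nobody benefits. If $(Z,W)$ has no atoms, as with a continuous instrument or covariate, then $\overline\cC=0$ at every sample size.

The construction moves a small random share of cells to the opposite end of the first-stage distribution. The individuals whose treatment changes at those extreme values have negative effects. The pooled relation between outcomes and the first stage is then positive. Only repeated observations in a cell can reveal that the cell was moved. The resulting first stages are rough, so the theorem does not contradict results that assume a convergence rate for the learner. It shows that the data cannot verify the assumption on which their causal interpretation rests.

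\subsection{Matching rates}

Suppose that $W$ takes finitely many values and that all pairs within a stratum are comparable. Consider two designs.
\begin{itemize}
\item[(a)] \emph{Binary instrument.} Put $K_w=1$, $\kappa=1$ and
\[
\lambda_w=N\min\{p_{(0,w)},p_{(1,w)}\}\,\big(g(1,w)-g(0,w)\big)^2 .
\]
Given numbers $\omega_w\in[0,1]$, assign the pair in stratum $w$ the weight $\omega_w\min\{p_{(0,w)},p_{(1,w)}\}$.
\item[(b)] \emph{Judge design.} Given $W=w$, $Z$ is uniform on $K_w\ge2$ values. Put
\[
\lambda_w=N\,\P(W=w)\Var(g\mid W=w)/K_w ,
\]
and let $\kappa\ge1$ satisfy $A(w)^2\le\kappa\Var(g\mid W=w)$ for all $w$. Given $\omega_w\in[0,1]$, assign each pair in stratum $w$ the weight $\omega_wp_j/K_w$.
\end{itemize}
In design (b), $\kappa=2\max_wK_w$ always works. A constant $\kappa$ also works with any number of judges if the range of leniency is comparable to its standard deviation. In both designs let
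\[
\omega_w^*=\min\{1,\lambda_w\},\qquad \cC_N=\sum_wK_w\,\lambda_w\min\{1,\lambda_w\}.
\]

\begin{corollary}[Optimal Length]\label{cor:rate}
In either design the following hold.
\begin{itemize}
\item[(i)] Suppose $1/4\le g\le3/4$, and let $\epsilon=c\min\{1,(\kappa\cC_N)^{-1/2}\}$ for a universal constant $c>0$. Every interval with causal coverage $1-\alpha$ has length at least $\epsilon$ with $P_{g,\epsilon}$-probability at least $0.9-2\alpha$.
\item[(ii)] Suppose $n\ge N/2$ and the learned numbers $\hat\omega_w\in[0,1]$ satisfy
\[
\sum_wK_w(\hat\omega_w-\omega_w^*)^2\max\{1,\lambda_w\}\le\cC_N/4 .
\]
Then $s(a)\ge\cC_N/84$. Hence, under any $P\in\mathcal P$ with first stage $g$, $\mathrm{CI}_a$ has length at most a universal multiple of $(\alpha\cC_N)^{-1/2}$ with conditional probability at least $1-\alpha$.
\end{itemize}
\end{corollary}

The learner need only have a moderate relative error, and it need not be consistent. For an example, let a binary instrument have strength $\lambda\le1$ in $K_1$ of $K$ strata and no effect elsewhere. Equal weights, as in the ordinary jackknife, give information of order $K_1^2\lambda^2/K$. Learned weights can raise this to $K_1\lambda^2$. Under constant effects, a perfect learner would deliver $K_1\lambda$. Machine learning can achieve the first improvement, but no procedure with causal coverage can achieve the second.

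\section{The Efficiency Bound: A Sign-Corrected Instrument}\label{sec:eff}

\subsection{The normal model}

For exact constants we use the normal model that is standard in the study of weak instruments. There are $K$ strata and a binary instrument. We observe independent variables
\begin{equation}\label{eq:gauss}
T_k\sim\mathcal N(f_k,1),\qquad S_k\sim\mathcal N(\theta_kf_k,1),\qquad k=1,\dots,K,
\end{equation}
with $f\in\mathbb R^K$ and $|\theta_k|\le B$. The null hypothesis is that $\theta_k\le0$ for all $k$.

The model arises as follows. Suppose the reduced-form and first-stage estimates $(\hat\delta_k,\hat\pi_k)$ are normal with mean $(\tau_k\pi_k,\pi_k)$ and known covariance, where $\tau_k$ is the LATE of the stratum. To test whether all $\tau_k\le b$, let $S_k$ be the standardized version of $\hat\delta_k-b\hat\pi_k$. Let $T_k$ be the standardized residual of $\hat\pi_k$ on $\hat\delta_k-b\hat\pi_k$, with regression coefficient $\gamma_k$ \citep{moreira}. Then $\theta_k$ is a positive multiple of $(\tau_k-b)/\{1-\gamma_k(\tau_k-b)\}$. It has the sign of $\tau_k-b$ provided $\gamma_k(\tau_k-b)<1$, which we maintain. This is automatic when the two estimates come from separate samples.

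\subsection{The optimal instrument}

An instrument $h(T_k)$ gives stratum $k$ the expected weight $f_k\E[h(T_k)]$. For that weight to be non-negative at every $f_k$, the mean of $h(T_k)$ must vanish at $f_k=0$. Subject to this constraint, the ratio $(\E h)^2/\E h^2$ at $f_k=f$ is maximized by projecting the constant function off the likelihood ratio of $\mathcal N(0,1)$ to $\mathcal N(f,1)$. This is the projection behind the bound of \citet{cr}. It gives $h\propto1-e^{-fT_k-f^2/2}$ and the maximum $1-e^{-f^2}$. The theorem below shows that this calculation gives the bound for all tests, including those that are nonlinear in the outcomes.

Divide the strata into a fixed number $J$ of folds. For $k$ in a given fold, let $\hat f_k\in[-M,M]$ be any prediction based on stratum characteristics and on the statistics $T_l$ outside that fold. Define $h_k$ by~\eqref{eq:h}. With $z_\alpha=\Phi^{-1}(1-\alpha)$ and an offset $r>0$, the \emph{sign-corrected test} rejects when
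\begin{equation}\label{eq:test}
\sum_kh_kS_k>z_\alpha\|h\|_2+r .
\end{equation}
As in other local minimax bounds, power is evaluated over a neighborhood of the first stage,
\[
\mathcal N_\delta(f)=\big\{f':\ |f_k'|\le|f_k|\text{ for all }k,\ \ \|f'-f\|_p\le\delta\|f\|_p\text{ for }p=2,4\big\}.
\]

\begin{theorem}[Efficiency Bound for Convex Averages]\label{thm:eff}
Fix $\alpha\in(0,1)$, $B>0$, $M>0$ and $J\geq2$.
\begin{itemize}
\item[(i)] There is $C=C(B,M,J)$ such that, for every $K$, every $f\in\mathbb R^K$, every $\theta\in[-B,0]^K$ and every learner, the test~\eqref{eq:test} rejects with probability at most $\alpha+C/r$.
\end{itemize}
Now take any sequence of first stages with $\|f\|_\infty\le M$ and $\cC(f)\to\infty$. Consider the constant-effect alternatives $\theta_k=\epsilon$, where $\epsilon\sqrt{\cC(f)}\to c\in(0,\infty)$.
\begin{itemize}
\item[(ii)] If $\|\hat f-f\|_4=o_\P(\|f\|_4)$, $r\to\infty$ and $r=o(\sqrt{\cC(f)})$, the power of~\eqref{eq:test} converges to $\Phi(c-z_\alpha)$.
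\item[(iii)] For every $\delta>0$ and every sequence of tests $\phi$ whose size over the null hypothesis is at most $\alpha+o(1)$,
\[
\limsup\ \inf_{f'\in\mathcal N_\delta(f)}\E_{f',\epsilon}[\phi]\;\le\;\Phi(c-z_\alpha).
\]
\end{itemize}
\end{theorem}

The bound in (iii) is attained in the same local sense. Indeed, apply (ii) with the fixed prediction $\hat f=f$ and a true first stage in $\mathcal N_\delta(f)$, with $\delta\to0$. The loss relative to the classical bound is due to heterogeneity and not to the neighborhood. If effects are known to be constant, the test based on $\sum_kf_kS_k$ is valid and has information $\|f\|_2^2$ on the same shrinking neighborhoods.

\begin{remark}
The null laws in the proof of (iii) have $\max_k|\theta_k|=O(\cC(f)^{-1/2})$. The full cost is thus incurred even if effects differ only by a large multiple of a standard error.
\end{remark}

\begin{remark}
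A stratum with concentration parameter $\lambda$ retains the share $1-e^{-\lambda}$ of its classical information. The share is $26\%$ at $\lambda=0.3$ and $95\%$ at $\lambda=3$. If all strata have the same $\lambda$, the jackknife statistic $\sum_kT_kS_k$ retains the share $\lambda/(1+\lambda)$. The ratio of the two shares never exceeds $1.3$, so large gains from machine learning require instrument strength to vary across strata.
\end{remark}

\section{Known Directions: The Moving and the Fixed Target}\label{sec:vm}

Let there be no covariates, and let $Z$ be uniform on $\{-1,1\}^d$ with $d\ge2$. Let $\mathcal M_d$ be the set of laws satisfying Assumption~\ref{ass:exog} for which $X(z)$ is non-decreasing in each coordinate and $\Var(g(Z))\ge1/100$. This is the vector monotonicity of \citet{goff} with a strong first stage. Independent instruments are positively associated, so $\beta(h)$ is convex for every relevant non-decreasing signal, and in particular $\beta_0$ is convex \citep{yu}. \citet{chow} give related conditions.

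\begin{theorem}[Exponential Separation]\label{thm:vm}
There is a universal constant $c>0$ such that the following hold.
\begin{itemize}
\item[(i)] For each $\alpha$ there are $C_\alpha$ and $d_\alpha$ such that, for $d\ge d_\alpha$ and all $N$, some estimator lies within $C_\alpha\sqrt d/(\sqrt N\log d)$ of a convex average with probability at least $1-\alpha$ under every $P\in\mathcal M_d$.
\item[(ii)] If $\log(Nd)\le c\sqrt d$, then for every estimator there is a $P\in\mathcal M_d$ with constant $\tau$ under which it misses $\tau$ by at least $c\min\{1,\sqrt d/(\sqrt N\log(Nd))\}$ with probability at least $0.45$.
\item[(iii)] If $\log(Nd)\le c\sqrt d$, then for every estimator there is a $P\in\mathcal M_d$ with $\Delta\in\{0,1\}$ under which it misses $\beta_0$ by at least $0.45$ with probability at least $0.45$.
\end{itemize}
\end{theorem}

As $d\to\infty$, a convex average is consistently estimable if and only if $N\log^2d/d\to\infty$. This permits fewer observations than instruments, with no sparsity. The fixed target needs exponentially many observations in $\sqrt d$, even though $\Var(g)$ is bounded away from zero. Without the directions, Theorem~\ref{thm:lower} applies with $\overline\cC\le N^22^{-d}$, and even a convex average needs $N$ of order at least $2^{d/2}$.

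The signal in (i) follows the weak learner for monotone functions of \citet{ow}, which rests on \citet{kkl}. The random monotone rules in (ii) and (iii) are those of \citet{bbl}. We give the required arguments in full, since the first stage here is real-valued and the targets are different.

\section{Conclusion}\label{sec:concl}

When the direction of monotonicity is unknown, a guaranteed causal interpretation has a cost that no first-stage learner can remove. In the normal model the cost is the factor $1-e^{-\lambda}$ in each stratum, and the sign-corrected instrument pays exactly that cost. When the directions are known, the learner's own convex average can be estimated at sample sizes where the learner-invariant target cannot.

Three questions remain open. Our finite-sample bounds need not match for general comparability structures, or when a few judges are far from the rest. The exact constant is established only in the normal model with a binary instrument and bounded concentration parameters per stratum. Our finite-sample upper bounds also use a known assignment mechanism, although the lower bounds hold all the more when it is unknown.

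\appendix
\numberwithin{equation}{section}
\section{Proofs}

The constant $C$ may change from line to line. We use $\mathrm{TV}\le\frac12\sqrt{\chi^2}$ for the total variation distance, and the fact that $1+\chi^2$ is multiplicative over independent coordinates.

\subsection*{Proofs for Sections~\ref{sec:setup} and~\ref{sec:upper}: Learned Weights}

\begin{proof}[Proof of Lemma~\ref{lem:pair}]
Let $j=(z,w)$ and $k=(z',w)$ be comparable. By exogeneity,
\[
q_j-q_k=\E[(X(z)-X(z'))\tau\mid W=w],\qquad g_j-g_k=\E[X(z)-X(z')\mid W=w].
\]
The difference $X(z)-X(z')$ has one sign. If $g_j=g_k$, it vanishes almost surely and $q_j=q_k$. Otherwise $q_j-q_k=(g_j-g_k)\tau_{jk}$, where $\tau_{jk}=\E[\tau\mid X(z)\ne X(z'),W=w]\in[-1,1]$ is a convex average. When $\cE(g,g)>0$, $\beta_a$ averages the $\tau_{jk}$ with weights proportional to $a_{jk}(g_j-g_k)^2$. When $\cE(g,g)=0$, also $\cE(g,q)=0$. The inequality follows from $|\tau_{jk}-b|\le2$.
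\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Condition on the training sample.

Step 1 (mean and variance). Let $A$ be $X$ or $Y-\beta_aX$, and let $\bar A_j$ be its mean in cell $j$. Then $|A|\le2$ and, by Lemma~\ref{lem:pair}, $\cE(\bar A,\bar A)\le4\cE(g,g)$. Since $\sum_ju_j(Lv)_j=\cE(u,v)$, we have $\E U_X=D$ and $\E[U_Y-\beta_aU_X]=0$.

Write $H(O_i,O_{i'})$ for the summand of $U_A$, where $O_i$ is observation $i$. For any $v$, Cauchy--Schwarz and $d_j\le p_j$ give
\[
\sum_j\frac{(Lv)_j^2}{p_j}\le\sum_j\frac{d_j}{p_j}\sum_ka_{jk}(v_j-v_k)^2\le2\cE(v,v).
\]
The conditional means of $H$ given its first and second arguments are $X(L\bar A)_J/p_J$ and $A(Lg)_J/p_J$. Each therefore has second moment at most $8\cE(g,g)$. Using $1/(p_jp_k)\le(p_j^{-2}+p_k^{-2})/2$ and $\sum_ka_{jk}^2\le d_j^2$,
\[
\E H^2\le4\sum_{j,k}\frac{L_{jk}^2}{p_jp_k}\le8R.
\]
The Hoeffding decomposition now gives
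\[
\Var(U_A)\le2n\cdot16\,\cE(g,g)+\frac{2n}{n-1}\,8R\le32(D+R).
\]

Step 2 (coverage). Put $y=\sqrt{D+R}$. By Chebyshev's inequality, with probability at least $1-\alpha$,
\[
|U_Y-\beta_aU_X|\le\sqrt u\,y\quad\text{and}\quad|U_X-D|\le\sqrt u\,y .
\]
On this event $y^2\le U_X+R+\sqrt u\,y$, so $y\le\sqrt u+\sqrt{(U_X+R)_+}$. Hence $\beta_a\in\mathrm{CI}_a$.

Step 3 (length). Write $s=s(a)$. The claimed bound is $8\sqrt{u/s}$, which exceeds $2$ if $s<4u$. If $s\ge4u$, then $\sqrt u\,y=D\sqrt{u/s}\le D/2$. On the event of Step 2, $U_X\ge D/2$ and $U_X+R\le3y^2/2$. Also $u\le\sqrt u\,y/2$, because $y^2\ge s$. The threshold defining $\mathrm{CI}_a$ is therefore at most $2\sqrt u\,y$, and the length is at most $4\sqrt u\,y/U_X\le8\sqrt{u/s}$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:lower}: The Lower Bound}

Let $Q(u,F)$ be the law of a binary pair $(X,Y)$ with probabilities
\begin{equation}\label{eq:Q}
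Q(1,1)=\tfrac u2+F,\qquad Q(1,0)=\tfrac u2-F,\qquad Q(0,1)=Q(0,0)=\tfrac{1-u}2 .
\end{equation}
It is affine in $(u,F)$. Under $P_{g,\epsilon}$, the law of $(X,Y)$ given $(Z,W)$ is $Q(g,\epsilon g)$. For $\epsilon\le1/200$, all four of its probabilities exceed $1/9$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a function $c$ as in~\eqref{eq:cbar}, and write $x=g-c$, so that $|x|\le A$.

Step 1 (outcomes with no positive effect). In each stratum put $u_-=\underline g-A/4$ and $u_+=\overline g+A/4$. Both lie in $[1/8,7/8]$. Let $V$ be uniform and independent of $(Z,W)$, and generate potential outcomes given $(V,W)$ as follows.
\begin{itemize}
\item If $V\le u_-$, let $Y(0)=Y(1)$ be Bernoulli with mean $\frac12+(\epsilon c+A/16)/u_-$. This mean is less than $0.8$.
\item If $V\in(u_-,u_-+A/8]\cup(u_+-A/8,u_+]$, let $Y(0)$ be Bernoulli with mean $\frac12$ and let $Y(1)=0$.
\item Otherwise, let $Y(0)=Y(1)$ be Bernoulli with mean $\frac12$.
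\end{itemize}
Then $\Delta\le0$. For any measurable $g^*$ with values in $[u_-,u_+]$, the rule $X(z)=\mathbf 1\{V\le g^*(z,W)\}$ defines a law in $\mathcal P$. Its conditional law of $(X,Y)$ is $Q(g^*,F(g^*))$, where
\[
F(u_-)=\epsilon c+\tfrac A{16},\qquad F=\epsilon c\ \text{ on }\ \big[\underline g-\tfrac A8,\ \overline g+\tfrac A8\big],\qquad F(u_+)=\epsilon c-\tfrac A{16}.
\]

Step 2 (a random first stage). Call a cell heavy if $NpA^2>1$. On heavy cells, and wherever $x=0$, set $g^*=g$. Elsewhere put $t=16\epsilon|x|/A\le0.08$. Let $u$ equal $u_-$ if $x>0$ and $u_+$ if $x<0$, and define $g'$ by $(1-t)g'+tu=g$. Since $|g-u|\le5A/4$,
\[
|g'-g|\le\frac{5tA}{4(1-t)}\le\frac A8,
\]
so $F(g')=\epsilon c$.

Partition the design space into blocks. Each atom is a block, and the nonatomic part is split into finitely many blocks of mass at most $\delta\le1/N$. Attach an independent uniform variable to each block. At the remaining points, set $g^*=u$ if the variable of the block is at most $t$, and set $g^*=g'$ otherwise. At every point outside the heavy cells,
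\begin{equation}\label{eq:match}
\E g^*=g,\qquad \E F(g^*)=\epsilon c+\operatorname{sign}(x)\,tA/16=\epsilon g .
\end{equation}

Step 3 (pointwise bounds). Define the vector in $\mathbb R^4$
\[
v(z,w)=\frac{Q(g^*,F(g^*))-Q(g,\epsilon g)}{\sqrt{Q(g,\epsilon g)}},
\]
with the operations taken coordinatewise. Then $|v|^2\le C\{(g^*-g)^2+(F(g^*)-\epsilon g)^2\}$. On heavy cells, $|v|^2\le C\epsilon^2x^2$. Elsewhere, \eqref{eq:match} and the affinity of $Q$ give $\E v=0$, and
\[
|v|^2\le CA^2,\qquad \E|v|^2\le C\big(tA^2+t^2A^2+\epsilon^2x^2\big)\le C\epsilon|x|A .
\]

Step 4 (the mixture). We use the second-moment method \citep{ingster}. Let $v'$ be an independent copy of $v$. The $\chi^2$ divergence of the mixture of $N$-fold laws from $P_{g,\epsilon}^N$ satisfies
\[
1+\chi^2=\E\Big(1+\int\langle v,v'\rangle\,d\nu\Big)^N\le\prod_{\text{blocks }G}\E e^{\xi_G},\qquad \xi_G=N\int_G\langle v,v'\rangle\,d\nu .
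\]
For a heavy cell, $\xi_G\le C\epsilon^2Npx^2$. For every other block, $\E\xi_G=0$ and $|\xi_G|\le C$, so $\E e^{\xi_G}\le\exp(C\E\xi_G^2)$. If the block is an atom, then
\[
\E\xi_G^2\le(Np)^2(\E|v|^2)^2\le C\epsilon^2(Npx^2)(NpA^2).
\]
The sum of $\E\xi_G^2$ over the nonatomic blocks is at most $CN^2\delta$. Therefore
\[
1+\chi^2\le\exp\Big(C\epsilon^2N\,\E\big[x^2\min\{1,NpA^2\}\big]+CN^2\delta\Big).
\]
The supremum in the theorem is at least the rejection probability under the mixture. Letting $\delta\to0$ and optimizing over $c$ shows that it is at least $\E_{P_{g,\epsilon}}[\phi]-\frac12(e^{C\epsilon^2\overline\cC}-1)^{1/2}$. This proves the claim if $C\epsilon^2\overline\cC\le1$. Otherwise the claim is trivial after enlarging the constant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
(i) In design (a), take $c(w)$ to be the first stage of the more probable cell. In design (b), take $c(w)=\E[g\mid W=w]$. In both cases $\overline\cC\le\kappa\cC_N$. The test that rejects when $\mathrm{CI}\subset(0,\infty)$ has size at most $\alpha$ when $\Delta\le0$. If the constant in $\epsilon$ is small enough, Theorem~\ref{thm:lower} shows that it rejects with $P_{g,\epsilon}$-probability at most $\alpha+0.1$. Since $\mathcal I(P_{g,\epsilon})=\{\epsilon\}$, the interval contains both $\epsilon$ and a non-positive number with probability at least $0.9-2\alpha$.

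(ii) In both designs $D=(n/N)\sum_wK_w\hat\omega_w\lambda_w$ and $R\le2\sum_wK_w\hat\omega_w^2$. By Cauchy--Schwarz,
\[
\Big|\sum_wK_w(\hat\omega_w-\omega_w^*)\lambda_w\Big|\le\Big(\frac{\cC_N}4\Big)^{1/2}\Big(\sum_w\frac{K_w\lambda_w^2}{\max\{1,\lambda_w\}}\Big)^{1/2}=\frac{\cC_N}2 .
\]
Hence $D\ge\cC_N/4$. Since $\sum_wK_w\omega_w^{*2}\le\cC_N$, we have $R\le2(2\cC_N+\cC_N/2)=5\cC_N$. The ratio $D^2/(D+R)$ is increasing in $D$, so $s(a)\ge\cC_N/84$.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:eff}: The Efficiency Bound}

Put $\psi(a,T)=a(1-e^{-aT-a^2/2})$ and $G(x)=x(1-e^{-x})\ge0$. For scalars $a,f$ and $T\sim\mathcal N(f,1)$,
\begin{equation}\label{eq:mom}
\E[f\psi(a,T)]=G(af),\qquad \E[\psi(a,T)^2]=H(a,f):=a^2\big(1-2e^{-af}+e^{a^2-2af}\big).
\end{equation}
In particular $H(f,f)=G(f^2)$. When $\|f\|_\infty\le M$, $\cC(f)=\sum_kG(f_k^2)$ lies between two positive multiples of $\|f\|_4^4$. Constants in this part depend on $B,M,J$.

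\begin{proof}[Proof of Theorem~\ref{thm:eff}, part~(i)]
Step 1 (one stratum). Fix $|a|\le M$ and $f\in\mathbb R$. We show that there is a function $\xi$ of $T$ with
\[
\xi\le f\psi(a,T),\qquad \E\xi\ge0,\qquad \Var(\xi)\le C\,\E\xi .
\]
Put $x=af$ and $\ell=e^{-a(T-f)-a^2/2}$. Then $f\psi=x(1-e^{-x}\ell)$, $\E\ell=1$ and $\E\ell^2=\E\ell^{-1}=e^{a^2}$. Let $x_0\ge1$ be a large constant depending on $M$.

If $x\ge-x_0$, take $\xi=f\psi$. Its variance is $x^2e^{-2x}(e^{a^2}-1)$, and $x^2e^{-2x}\le CG(x)$ on $[-x_0,\infty)$.

If $x<-x_0$, then $f\psi=|x|(e^{|x|}\ell-1)$. Take $\xi=1$ when $\ell\ge2e^{-|x|}$ and $\xi=-|x|$ otherwise. By Markov's inequality for $\ell^{-1}$, the second case has probability at most $2e^{M^2-|x|}$. For $x_0$ large, $\E\xi\ge1/2$ and $\E\xi^2\le2$.

Step 2 (one fold). Condition on the data used to make the predictions for a fold. The $T_k$ in the fold remain independent, and Step 1 supplies variables $\xi_k\le f_kh_k$. The sum of $|\theta_k|\xi_k$ over the fold has some mean $m\ge0$ and variance at most $Cm$. By Chebyshev's inequality, it falls below $-r/J$ with probability at most $Cm/(m+r/J)^2\le CJ/(4r)$.

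Step 3 (size). Since $\theta_k\le0$, we have $\sum_k\theta_kf_kh_k\le-\sum_k|\theta_k|\xi_k$. A union bound over folds shows that this exceeds $r$ with probability at most $C/r$. Given $T$ and $h$, the statistic $\sum_kh_kS_k$ is normal with mean $\sum_k\theta_kf_kh_k$ and variance $\|h\|_2^2$. The rejection probability is therefore at most $\alpha+C/r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}, part~(ii)]
Let $|a|,|f|\le M$ and $m=\max\{|a|,|f|\}$. The functions $G(af)$ and $H(a,f)$ are entire, and their Taylor series at the origin begin with terms of degree four. Hence
\[
|G(af)-G(f^2)|+|H(a,f)-H(f,f)|\le Cm^3|a-f| .
\]
Also $\Var(f\psi)\le f^2H(a,f)\le Cm^4$ and $\Var(\psi^2)\le\E\psi^4\le Cm^4$.

Apply these bounds with $a=\hat f_k$ and $m_k=\max\{|\hat f_k|,|f_k|\}$. By H\"older's inequality, $\sum_km_k^3|\hat f_k-f_k|=o_\P(\cC(f))$ and $\sum_km_k^4=O_\P(\cC(f))$. Using~\eqref{eq:mom} and Chebyshev's inequality conditionally in each fold,
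\[
\sum_kf_kh_k=\cC(f)\{1+o_\P(1)\},\qquad \|h\|_2^2=\cC(f)\{1+o_\P(1)\}.
\]
Given $T$ and $h\neq0$, the power is $\Phi\big((\epsilon\sum_kf_kh_k-r)/\|h\|_2-z_\alpha\big)$. This converges in probability to $\Phi(c-z_\alpha)$, and bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eff}, part~(iii)]
We may assume $\delta\le1$. Fix $0<t\le e^{-4M^2}/2$. Constants may now depend on $t$.

Step 1 (two priors). Let $I_k$ be independent Bernoulli variables with mean $t$. Under both priors, the first stage is $f_k'=f_k$ if $I_k=0$ and $f_k'=-tf_k$ if $I_k=1$. Under the alternative prior, $S_k$ has mean $\epsilon f_k'$. Under the null prior, $S_k$ has mean $I_ks_k$, where
\[
s_k=\epsilon f_k\,\frac{(1-t)\rho_k-t^2}{t},\qquad \rho_k=e^{-(1+t)^2f_k^2}.
\]
The choice of $t$ ensures $(1-t)\rho_k\ge t^2$. Thus $s_k$ and $-tf_k$ have opposite signs, and the implied $\theta_k$ lies in $[-\epsilon/t^2,0]$. Since $\epsilon\to0$, the null prior is eventually supported on the null hypothesis.

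For $p=2,4$, we have $\E\|f'-f\|_p^p\le16t\|f\|_p^p$. By Markov's inequality, $f'\in\mathcal N_\delta(f)$ with probability at least $1-32t/\delta^4$.

Step 2 (conditional means). The vector $T$ has the same law under the two mixtures. Let $\Lambda_k$ be the likelihood ratio of $\mathcal N(-tf_k,1)$ to $\mathcal N(f_k,1)$, evaluated at $T_k$. Under $\mathcal N(f_k,1)$, it has mean $1$ and second moment $1/\rho_k$. Relative to that law, the mixture density of $T_k$ is $1-t+t\Lambda_k$.

Let $\mu_{1k}$ and $\mu_{0k}$ be the conditional means of $S_k$ given $T$ under the alternative and null mixtures. By Bayes' rule,
\[
\mu_{1k}-\mu_{0k}=\frac{(1-t)\epsilon f_k-t^2\epsilon f_k\Lambda_k-ts_k\Lambda_k}{1-t+t\Lambda_k}=\epsilon f_k\,\frac{(1-t)(1-\rho_k\Lambda_k)}{1-t+t\Lambda_k}.
\]
Under $\mathcal N(f_k,1)$, the second moment of $1-\rho_k\Lambda_k$ is $1-\rho_k$. Under the mixture we therefore have
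\[
\E(\mu_{1k}-\mu_{0k})^2\le\epsilon^2f_k^2(1-\rho_k)\le(1+t)^2\epsilon^2f_k^2\big(1-e^{-f_k^2}\big),
\]
where the last step uses the concavity of $1-e^{-x}$. The terms $(\mu_{1k}-\mu_{0k})^2$ are independent and bounded by $\epsilon^2M^2/t^2$, so the variance of their sum tends to zero. Hence
\begin{equation}\label{eq:dist}
\P\big(\|\mu_1-\mu_0\|_2\le(1+2t)c\big)\to1 .
\end{equation}

Step 3 (normal approximation). Under mixture $i\in\{0,1\}$ and given $T$, the $S_k$ are independent. Each has the law of $\mu_{ik}+\eta_k$ plus standard normal noise, where $\eta_k$ is centered and $|\eta_k|\le C\epsilon|f_k|$. With $\eta_k'$ an independent copy, the $\chi^2$ divergence of this law from $\mathcal N(\mu_{ik},1)$ is
\[
\E e^{\eta_k\eta_k'}-1\le C\epsilon^4f_k^4 .
\]
These divergences sum to $O(\epsilon^4\cC(f))=o(1)$, uniformly in $T$. Each mixture is thus within $o(1)$ in total variation of the law under which $S\mid T\sim\mathcal N(\mu_i,I_K)$.

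Step 4 (power). Let $\alpha(T)$ be the conditional rejection probability of $\phi$ under $\mathcal N(\mu_0,I_K)$. By Steps 1 and 3, $\E\alpha(T)\le\alpha+o(1)$. By the Neyman--Pearson lemma, the conditional power under $\mathcal N(\mu_1,I_K)$ is at most $\Phi(\Phi^{-1}(\alpha(T))+\|\mu_1-\mu_0\|_2)$. For $c'\ge0$, the map $x\mapsto\Phi(\Phi^{-1}(x)+c')$ is increasing and concave on $[0,1]$. By~\eqref{eq:dist}, Jensen's inequality and Step 3, the power averaged over the alternative prior is at most $\Phi((1+2t)c-z_\alpha)+o(1)$. Consequently
\[
\Big(1-\frac{32t}{\delta^4}\Big)\limsup\inf_{f'\in\mathcal N_\delta(f)}\E_{f',\epsilon}[\phi]\le\Phi\big((1+2t)c-z_\alpha\big).
\]
Letting $t\to0$ proves the claim.
\end{proof}

\subsection*{Proofs for Section~\ref{sec:vm}: Known Directions}

\begin{proof}[Proof of Theorem~\ref{thm:vm}, part~(i)]
If $N<d/\log^2d$, the estimator $0$ suffices. Assume otherwise, and put $b_j=\E[XZ_j]\ge0$.

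Step 1 (a strong monotone signal exists). Let $\hat g(S)$ denote the Fourier coefficients of $g$. Let $D_jg$ be half the change in $g$ when $z_j$ moves from $-1$ to $1$. Then $0\le D_jg\le1/2$ and $\E D_jg=b_j$, so
\[
\sum_S|S|\,\hat g(S)^2=\sum_j\E(D_jg)^2\le\sum_jb_j .
\]
The hypercontractive inequality states that $\sum_S3^{-|S|}\hat u(S)^2\le(\E|u|^{4/3})^{3/2}$ for every $u$ on the cube \citep[Chapter~9]{od}. Applied to $D_jg$, it gives $\sum_{S\ni j}3^{1-|S|}\hat g(S)^2\le b_j^{3/2}$. Splitting the Fourier expansion at degree $k>0$,
\[
\Var(g)\le3^k\sum_jb_j^{3/2}+k^{-1}\sum_jb_j .
\]
If $\max_jb_j\le d^{-1/5}$, the choice $k=(\log_3d)/20$ yields $\sum_jb_j\ge c_1\log d$ for a universal $c_1>0$.

Step 2 (learning it). Estimate each $b_j$ by a sample mean $\hat b_j$ on half of the data. By Hoeffding's inequality and a union bound, for $d\ge d_\alpha$ all errors are at most $d^{-1/5}/4$ with probability at least $1-\alpha/3$. If $\max_j\hat b_j\ge d^{-1/5}/2$, let $h$ be a maximizing coordinate of $Z$. Otherwise let $h=d^{-1/2}\sum_jZ_j$. In both cases $h$ is non-decreasing, $\E h=0$ and $\E h^2=1$. On the event above, Step 1 gives $\rho:=\E[hX]\ge c_2\log d/\sqrt d$ for a universal $c_2>0$.

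Step 3 (estimation). Non-decreasing functions of independent variables have non-negative covariance \citep{epw}. The weights in~\eqref{eq:swate} are thus non-negative, and $\beta(h)\in[-1,1]$ is a convex average. On the remaining $n\ge N/2$ observations, compute $\sum_ih_iY_i/\sum_ih_iX_i$ and truncate it to $[-1,1]$. Put $e=\sqrt{3/(n\alpha)}$. By Chebyshev's inequality, with probability at least $1-2\alpha/3$,
\[
\Big|\frac1n\sum_ih_i\big(Y_i-\beta(h)X_i\big)\Big|\le2e,\qquad\Big|\frac1n\sum_ih_iX_i-\rho\Big|\le e .
\]
If $\rho\ge2e$, the error is at most $4e/\rho$. If $\rho<2e$, the same bound holds by truncation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vm}, parts~(ii)--(iii)]
Let $t=\lceil2\log_2(Nd)\rceil$. If $c$ is small enough, the hypothesis implies $d\ge1000$, $t\le d$ and $e^{t^2/d}-1\le10^{-4}$. In particular $N^22^{-t}\le10^{-6}$.

Step 1 (a random monotone rule). Put $\mu=2^t/\binom dt$. Include each $t$-element subset of the coordinates independently with probability $1-e^{-\mu}$. Say that $z$ satisfies a subset if $z$ equals $1$ on it. Let $f(z)=1$ if $z$ satisfies an included subset, and $f(z)=0$ otherwise. Then $f$ is non-decreasing.

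Let $\mu_z$ be $\mu$ times the number of $t$-element subsets satisfied by $z$. Let $\mu_{z,z'}$ be $\mu$ times the number satisfied by both $z$ and $z'$. The mean of $f(z)$ is $\bar f(z)=1-e^{-\mu_z}$. For independent uniform $Z,Z'$, we have $\E\mu_Z=1$ and $\E\mu_{Z,Z'}=2^{-t}$. For independent uniform $t$-element subsets $I,I'$,
\[
\E\mu_Z^2=\E\,2^{|I\cap I'|}\le\sum_{k=0}^t\binom tk\Big(\frac td\Big)^k\le e^{t^2/d}.
\]
Since $1-e^{-x}$ is $1$-Lipschitz on $[0,\infty)$,
\begin{equation}\label{eq:flat}
\E\big(\bar f(Z)-(1-e^{-1})\big)^2\le e^{t^2/d}-1\le\min\{10^{-4},\,2t^2/d\}.
\end{equation}
Moreover,
\[
\Cov(f(z),f(z'))=e^{-\mu_z-\mu_{z'}}\big(e^{\mu_{z,z'}}-1\big)\le\mu_{z,z'} ,
\]
so the average of $f$ over the cube has variance at most $2^{-t}$. By~\eqref{eq:flat} and Chebyshev's inequality, that average is within $0.02$ of $1-e^{-1}$ with probability at least $0.99$. Call such an $f$ balanced. A balanced $f$ has $\Var_Z(f(Z))\ge0.22$.

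Step 2 (coupling). Given $Z_1,\dots,Z_N$, define $\xi_i$ in the same way as $f(Z_i)$, but redraw the inclusion indicator of every subset satisfied by an earlier $Z_j$. The $\xi_i$ are conditionally independent Bernoulli variables with means $\bar f(Z_i)$. They differ from the $f(Z_i)$ only if a subset satisfied by two sample points is included in the original or a new draw. Thus
\begin{equation}\label{eq:couple}
\P\big(\xi_i\ne f(Z_i)\text{ for some }i\big)\le2\sum_{j<i}\E\mu_{Z_i,Z_j}\le N^22^{-t}\le10^{-6}.
\end{equation}

Step 3 (part~(ii)).Let $g=1/4+f/2$, $\bar g=1/4+\bar f/2$ and $m=1/4+(1-e^{-1})/2$. Let $V$ be uniform and $X(z)=\mathbf 1\{V\le g(z)\}$. Put
\[
\epsilon=\tfrac1{100}\min\big\{1,\sqrt{d/N}\,/\,t\big\}.
\]
For $b\in\{0,\epsilon\}$, let $Y(0)$ be Bernoulli with mean $\frac12-4bm\,\mathbf 1\{V\le1/4\}$, and let $Y(1)$ be Bernoulli with a mean larger by $b$. Then $\tau=b$, and the law lies in $\mathcal M_d$ whenever $f$ is balanced. In the notation of~\eqref{eq:Q}, the conditional law of $(X,Y)$ is $Q(g,b(g-m))$, which is affine in $f(Z)$.

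By~\eqref{eq:couple}, the mixture over $f$ is within $10^{-6}$ in total variation of an i.i.d.\ sample with conditional law $Q(\bar g,b(\bar g-m))$. By~\eqref{eq:flat}, the $\chi^2$ divergence per observation between the cases $b=\epsilon$ and $b=0$ is at most
\[
16\epsilon^2\,\E(\bar g-m)^2\le8\epsilon^2t^2/d\le8\cdot10^{-4}/N .
\]
The two mixtures are therefore within $0.02$ in total variation. Any test between them has error probabilities summing to at least $0.98$. Discarding unbalanced $f$ costs at most $0.01$ under each mixture. Hence every estimator errs by at least $\epsilon/2$ with probability at least $0.48$ under some law in $\mathcal M_d$.

Step 4 (part~(iii)). Let $Y(0)=0$, and let $\Delta$ be a fair coin on $\{0,1\}$. Under hypothesis $H_b$, for $b\in\{0,1\}$, all individuals with $\Delta=b$ follow the common rule $X(z)=f(z)$. Each individual with $\Delta\ne b$ follows a private rule, drawn independently from the distribution in Step 1. Vector monotonicity holds, and $g=(f+\bar f)/2$ under both hypotheses. The reduced form is $q=\bar f/2$ under $H_0$ and $q=f/2$ under $H_1$.

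If $f$ is balanced, \eqref{eq:flat} shows that $f(Z)+\bar f(Z)$ has standard deviation at least $\sqrt{0.22}-0.01>0.45$. The law is then in $\mathcal M_d$. Under $H_b$, Cauchy--Schwarz gives
\[
|\beta_0-b|=\frac{|\Cov_Z(\bar f,f+\bar f)|}{\Var_Z(f+\bar f)}\le\frac{0.01}{0.45}<0.03 .
\]
By~\eqref{eq:couple}, each of the two mixtures over $f$ is within $10^{-6}$ of the same i.i.d.\ law, namely the one in which every individual has a private rule. The testing argument of Step 3 shows that every estimator misses $\beta_0$ by at least $0.47$ with probability at least $0.48$ under some law in $\mathcal M_d$.
\end{proof}

\end{document}
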